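\documentclass{amsart}
\usepackage[margin=3.3cm]{geometry}
\usepackage{amssymb,dsfont}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{SA}[theorem]{Standing Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\1}{\mathds{1}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\Y}{\mathsf{Y}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\q}{\mathfrak{q}}

\begin{document}

\title[The representation property via binomial trees]{On the Representation
Property for 1d general diffusion semimartingales: a proof by binomial trees}
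\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
D.~Criens and M.~Urusov proved that a one-dimensional general diffusion
semimartingale with a non-absorbing starting point has the representation
property exactly when its scale function is locally absolutely continuous in the
interior of the state space. We give a simpler proof of this theorem. Observed on
a spatial grid, the diffusion moves along a binomial tree, where representation is
elementary. A variance estimate shows that these observations, on finer and finer
grids, determine the whole path, including its timing. The argument uses no speed
measure, time change or martingale problem, and it covers all state spaces and
boundary behaviors at once.
\end{abstract}

\maketitle

\section{Introduction}

By a \emph{general diffusion semimartingale} we mean a regular strong Markov
process on an interval that has continuous paths and is a semimartingale. It has
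the \emph{representation property} if every local martingale of its canonical
filtration is, up to its initial value, an integral against the continuous local
martingale part of the process. This property underlies market completeness and
the extremality of solutions to semimartingale problems
(for the latter, see \cite[Section~III.4]{JS}).

\smallskip
D.~Criens and M.~Urusov \cite{CU} characterized the representation property by
local absolute continuity of the scale function. As they point out, the case of
natural scale without reflecting boundaries is due to H.~J.~Engelbert and J.~Hess
\cite[Theorem~7]{EH}. The only proof of the full theorem known to us is the one in
\cite{CU}. Its main part, the sufficiency of the condition, changes the measure by
an orthogonal martingale and then invokes uniqueness for the martingale problem of
the diffusion. To verify that martingale problem, it uses the description of the
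diffusion as a time-changed Brownian motion, the occupation formula for the speed
measure, continuity of local time in space, and an It\^o formula valid at a
reflecting boundary. Inaccessible, reflecting and absorbing boundaries are treated
separately.

\smallskip
In this paper we give a proof that needs none of these tools. It rests on two
observations about the walk formed by the successive points that the diffusion
visits in a spatial grid. First, each step of the walk has at most two outcomes.
Hence all functions of the walk are representable as soon as its single steps are.
Second, as the grid is refined, the sum of the durations of the steps can be
replaced by the sum of their conditional means, which is a function of the walk.
Hence the walks generate the whole $\sigma$-field. Boundaries cause no difficulty,
because from a boundary point the walk has only one possible move. The
It\^o--Tanaka formula is applied only to bounded martingales that stay away from
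the boundary.

\smallskip
Both observations have a history. The first is the completeness of the binomial
model \cite{CRR}; see also L.~E.~Dubins and G.~Schwarz \cite{DS} on extremal
martingale laws. The second is an instance of the principle of R.~V.~Chacon and
B.~Jamison \cite{CJ} (see also J.~B.~Walsh \cite{W}) that a strong Markov process
without holding points runs through a given trajectory at a deterministic speed.
Approximation by embedded walks is classical for Brownian motion \cite{K}, and
A.~Anagnostakis, A.~Lejay and D.~Villemonais \cite{ALV} use such walks, with mean
transition times, to approximate general diffusions. We use no result from these
papers. Our contribution is to combine the two ideas into a direct proof. From
\cite{CU} we keep, in localized form, the division by the derivative of the
inverse scale function and the test martingale in the proof of necessity.

\smallskip
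Section~\ref{sec: main} states the theorem and the background results that we
quote. Section~\ref{sec: pf} contains the proof.

\section{The Criterion for the Representation Property}\label{sec: main}

Our setting is that of \cite{CU}. Let $J\subset\bR$ be an interval of any type
with nonempty interior $J^\circ$. Let $\X$ be the coordinate process on
$\Omega\triangleq C(\bR_+;\bR)$, and put $\cF\triangleq\sigma(\X_r,r\ge0)$ and
$\cF_t\triangleq\bigcap_{u>t}\sigma(\X_r,r\le u)$. A \emph{general diffusion} is a
measurable family $(\P_x)_{x\in J}$ of laws on $(\Omega,\cF)$ such that
\begin{enumerate}
\item[(i)] under $\P_x$, the process $\X$ starts in $x$ and stays in $J$;
\item[(ii)] the strong Markov property holds at all $(\cF_t)$-stopping times;
\item[(iii)] from each point of $J^\circ$, each point of $J$ is hit with positive
probability (\emph{regularity}).
\end{enumerate}
A point $x$ is \emph{absorbing} if $\X$ is $\P_x$-a.s.\ constant. The
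non-absorbing points are the interior points and the (instantaneously or slowly)
reflecting boundary points.

Every general diffusion has a \emph{scale function} \cite[Section~VII.3]{RY}. This
is a continuous, strictly increasing $\s\colon J\to\bR$ such that, for $a<x<b$ in
$J$, the process leaves $(a,b)$ $\P_x$-a.s.\ and
\begin{equation}\label{eq: scale}
\P_x\big(\X\text{ leaves }(a,b)\text{ through }b\big)
=\frac{\s(x)-\s(a)}{\s(b)-\s(a)}.
\end{equation}
We write $I\triangleq\s(J)$ and $\q\triangleq\s^{-1}$, and we denote the Lebesgue
measure by $\mu_L$.

\begin{SA}\label{SA}
The point $x_0\in J$ is non-absorbing, and $\X$ is a semimartingale on
$(\Omega,\cF,(\cF_t)_{t\ge0},\P)$, where $\P\triangleq\P_{x_0}$.
\end{SA}

\begin{remark}\label{rem: dc}
By \cite[Section~5]{CJPS}, Standing Assumption~\ref{SA} forces $\q$ to be a
difference of two convex functions on $I^\circ=\s(J^\circ)$. As in \cite{CU}, this
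fact belongs to the setting, since it provides the right derivative $\q'_+$ that
appears in the theorem.
\end{remark}

\begin{definition}[Representation property]
Let $\X^c$ denote the continuous local martingale part of $\X$. The
\emph{representation property (RP)} means that each local martingale $\M$ equals
$\M_0+\int_0^\cdot H_t\,d\X^c_t$ for some $H\in L^2_{\mathrm{loc}}(\X^c)$.
\end{definition}

\begin{theorem}[Criens and Urusov \cite{CU}]\label{theo: main}
The following are equivalent:
\begin{enumerate}
\item[\textup{(a)}] The RP holds.
\item[\textup{(b)}] The set $N\triangleq\{z\in I^\circ\colon\q'_+(z)=0\}$
satisfies $\mu_L(N)=0$.
\item[\textup{(c)}] On every compact subinterval of $J^\circ$, the function $\s$
is absolutely continuous.
\end{enumerate}
\end{theorem}

\begin{remark}[What the proof uses]
Besides \eqref{eq: scale}, Remark~\ref{rem: dc} and basic martingale theory, we
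quote only the It\^o--Tanaka and occupation formulas
\cite[Theorem~VI.1.5, Corollary~VI.1.6]{RY}. If $\U$ is a continuous martingale
with local times $L^z$, $f$ is a difference of two convex functions on $\bR$, and
$g\ge0$ is Borel, then
\begin{gather*}
f(\U_t)=f(\U_0)+\int_0^tf'_+(\U_r)\,d\U_r+\frac12\int L^z_t\,f''(dz),\\
\int_0^tg(\U_r)\,d\langle\U\rangle_r=\int g(z)L^z_t\,dz.
\end{gather*}
The first formula is usually stated with $f'_-$. By the second, this makes no
difference, as $f'_-=f'_+$ off a countable set.
\end{remark}

\section{Proof of Theorem~\ref{theo: main}}\label{sec: pf}

We prove (b)~$\Longleftrightarrow$~(c), (b)~$\Longrightarrow$~(a) and
(a)~$\Longrightarrow$~(b), in this order. Put $\Y\triangleq\s(\X)$ and
$y_0\triangleq\s(x_0)$. For $y\in I$, let $\P^y\triangleq\P_{\q(y)}$ and
$T_y\triangleq\inf\{t\ge0\colon\Y_t=y\}$, and call $y$ absorbing if $\q(y)$ is.
Null sets are ignored throughout. From a non-absorbing point, $\Y$ reaches some
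rational point of $I^\circ$ with positive probability. Thus, by regularity and the
strong Markov property,
\begin{equation}\label{eq: hit}
\P^y(T_z<\infty)>0\quad\text{for all non-absorbing }y\in I\text{ and all }z\in I.
\end{equation}

\subsection{Proof of (b) \texorpdfstring{$\Longleftrightarrow$}{<=>} (c)}
This equivalence is classical, and here it is immediate. Let $A\subset I^\circ$ be
Borel. As $\q$ is increasing and locally Lipschitz on $I^\circ$, the set $\q(A)$
has Lebesgue measure $\int_A\q'_+\,d\mu_L$. Its mass under the Stieltjes measure
$d\s$ is $\mu_L(A)$. So (c), which means $d\s\ll\mu_L$ on $J^\circ$, says that
$\int_A\q'_+\,d\mu_L=0$ implies $\mu_L(A)=0$. Since $\q'_+\ge0$, this is~(b).\qed

\subsection{Proof of (b) \texorpdfstring{$\Longrightarrow$}{=>} (a)}
Let $\cH$ be the space of random variables $c+\int_0^\infty H_t\,d\X^c_t$, where
$c\in\bR$ and $H$ is predictable with
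$\E\int_0^\infty H_t^2\,d\langle\X^c\rangle_t<\infty$. By the It\^o isometry, $\cH$
is closed in $L^2\triangleq L^2(\Omega,\cF,\P)$. We show that $\cH=L^2$.

\medskip
\emph{Step 1: One exit from an interval.}
Take $a<y<b$ in $I$ and a stopping time $\sigma$ with $\Y_\sigma=y$ on
$\{\sigma<\infty\}$. Set
\begin{equation}\label{eq: U}
\rho\triangleq\inf\{t\ge\sigma\colon\Y_t\notin(a,b)\},\qquad
\U_t\triangleq y+\Y_{t\wedge\rho}-\Y_{t\wedge\sigma}.
\end{equation}
By \eqref{eq: scale}, $\E^z[\Y_{T_a\wedge T_b}]=z$ for $z\in[a,b]$, so the strong
Markov property gives $\E[\U_\infty\mid\cF_{t\vee\sigma}]=\U_t$. Hence $\U$ is a
continuous martingale with values in $[a,b]$.

Suppose first that $a,b\in I^\circ$. Apply the It\^o--Tanaka formula to
$\q(\U_t)=\q(y)+\X_{t\wedge\rho}-\X_{t\wedge\sigma}$ and compare local martingale
parts. This gives
\begin{equation}\label{eq: chain}
\q'_+(\U_t)\,d\U_t=\1_{(\sigma,\rho]}(t)\,d\X^c_t.
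\end{equation}
The occupation formula and the It\^o--Tanaka formula for $|\cdot-z|$ give
\begin{equation}\label{eq: occ}
\E\int_0^\infty\1_N(\U_t)\,d\langle\U\rangle_t
=\int_N\E[L^z_\infty]\,dz
=\int_N\big(\E|\U_\infty-z|-|y-z|\big)\,dz.
\end{equation}
Neither identity uses (b). Under (b), the quantity \eqref{eq: occ} vanishes, and so
\[
\U-y=\int_0^\cdot\1_{\{\U_t\notin N\}}\,d\U_t
=\int_0^\cdot\frac{\1_{\{\U_t\notin N\}}}{\q'_+(\U_t)}\,
\1_{(\sigma,\rho]}(t)\,d\X^c_t,
\]
with $0/0\triangleq0$. As $\U$ is bounded, it follows that
\begin{equation}\label{eq: step}
\U_\infty\in\cH.
\end{equation}
For arbitrary $a,b\in I$, exhaust $(a,b)$ by smaller intervals. Their exit times
increase to $\rho$, which is finite on $\{\sigma<\infty\}$, so \eqref{eq: step}
persists by bounded convergence.

\medskip
\emph{Step 2: The embedded walks.}
Let $G_1\subset I$ consist of $y_0$, the endpoints of $I$ that belong to $I$, and,
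for each (finite or infinite) endpoint that does not, a monotone sequence tending
to it. Obtain $G_{n+1}$ from $G_n$ by adding the midpoints of neighboring points.
Each $G_n$ is locally finite in $I$, and $\bigcup_nG_n$ is dense in $I$. A point
of $G_n$ has two neighbors if it lies in $I^\circ$, and one otherwise.

The next lemma is standard, but we include its proof.

\begin{lemma}\label{lem: basic}
Let $y\in I$ be non-absorbing. Under $\P^y$, the following hold.
\begin{enumerate}
\item[\textup{(i)}] The time $R\triangleq\inf\{t\ge0\colon\Y_t\ne y\}$ is a.s.\
zero.
\item[\textup{(ii)}] If $y\in G_n$, the first time $T$ at which $\Y$ hits a
neighbor of $y$ in $G_n$ is square integrable.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The event $\{R<\infty\}$ has positive probability. On it, the path shifted by
$R$ starts in $y$ and leaves $y$ at once. As the filtration is right-continuous,
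$R$ is a stopping time, and the strong Markov property gives $\P^y(R=0)=1$.

(ii) By \eqref{eq: hit}, there are $t,\varepsilon>0$ with
$\P^y(T_b\le t)\ge\varepsilon$ for each neighbor $b$. If $z$ lies between $y$ and
$b$, then $\P^z(T_b\le t)\ge\P^y(T_b\le t)\ge\varepsilon$, because a path from $y$
to $b$ passes through $z$. Only such points $z$ are visited before $T$. So the
Markov property yields $\P^y(T>kt)\le(1-\varepsilon)^k$ for all $k$.
\end{proof}

Let $\zeta\le\infty$ be the first time at which $\Y$ is in an absorbing point.
Define $\tau^n_0\triangleq0$ and
\[
S^n_k\triangleq\Y_{\tau^n_k},\qquad
\tau^n_{k+1}\triangleq\zeta\wedge
\inf\big\{t\ge\tau^n_k\colon\Y_t\in G_n\setminus\{S^n_k\}\big\},\qquad
\Delta^n_k\triangleq\tau^n_{k+1}-\tau^n_k.
\]
The walk $S^n=(S^n_k)_{k\ge0}$ stays put at an absorbing point and otherwise moves
to a neighbor. By induction, Lemma~\ref{lem: basic}~(ii) and the strong Markov
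property, each $S^n_k$ takes finitely many values, each $\tau^n_k$ belongs to
$L^2$, and
\[
\E\big[\Delta^n_k\mid\cF_{\tau^n_k}\big]=e_n(S^n_k),\qquad
\text{where }e_n(y)\triangleq\E^y[\tau^n_1].
\]
By continuity of paths, the walk makes finitely many moves in bounded time.

For $m\le n$, the walk $S^m$ is read off from $S^n$ by recording its moves from
one point of $G_m$ to another. Thus the $\sigma$-fields $\sigma(S^n)$ increase
with $n$. Moreover, $\tau^m_j=\tau^n_K$, where $K$ is the first index at which
$S^n$ has completed $j$ such moves or is absorbed. This $K$ is a finite stopping
time of the walk $S^n$.

\medskip
\emph{Step 3: The walks determine the path.}

\begin{lemma}\label{lem: clock}
Up to $\P$-null sets, $\cF$ equals $\cG\triangleq\sigma(S^1,S^2,\dots)$.
\end{lemma}

\begin{proof}
Fix $\tau=\tau^m_j$ with $j\ge1$. For $n\ge m$, write $\tau=\tau^n_{K_n}$ as above.
The variables $\1_{\{k<K_n\}}(\Delta^n_k-e_n(S^n_k))$, $k\ge0$, are martingale
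differences. By their orthogonality and Fatou's lemma,
\begin{equation}\label{eq: key}
\E\Big[\Big(\tau-\sum_{k<K_n}e_n(S^n_k)\Big)^2\Big]
\le\E\Big[\sum_{k<K_n}(\Delta^n_k)^2\Big]
\le\E\Big[\tau\max_{k<K_n}\Delta^n_k\Big].
\end{equation}
By Lemma~\ref{lem: basic}~(i) and the Markov property at rational times, $\Y$ has
no interval of constancy before $\zeta$. Split $[0,\tau]\subset[0,\zeta]$ into $p$
equal intervals. For large $n$, the path visits two distinct points of $G_n$
during each of them, so each contains some $\tau^n_k$, and
$\max_{k<K_n}\Delta^n_k\le2\tau/p$. As $p$ is arbitrary, this maximum tends to
zero a.s. Since $\tau^2$ is integrable, dominated convergence shows that the
right-hand side of \eqref{eq: key} tends to zero. Hence every $\tau^m_j$ is
$\cG$-measurable.

Consequently, so is the last point of $G_n$ visited up to time $t$, which is
\[
y_0+\sum_{k\ge0}(S^n_{k+1}-S^n_k)\1_{\{\tau^n_{k+1}\le t\}}.
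\]
No point of $G_n$ lies strictly between this point and $\Y_t$, so it converges to
$\Y_t$ as $n\to\infty$. Thus $\X_t=\q(\Y_t)$ is $\cG$-measurable for every $t$.
\end{proof}

\emph{Step 4: Representation on a binomial tree.}
Fix $n$. We show by induction on $k$ that $\1_A\in\cH$ for every event
$A=\{S^n_0=y_0,\dots,S^n_k=y_k\}$ with $y_1,\dots,y_k\in G_n$. For $k=0$, we have
$\1_A=1$. Suppose that $\1_A\in\cH$, and put $y\triangleq y_k$. If $y$ is an
endpoint of $I$, then $S^n_{k+1}$ has only one possible value on $A$, and there is
nothing to prove. Otherwise, let $a<b$ be the neighbors of $y$, and use
\eqref{eq: U} with $\sigma\triangleq\tau^n_k$ on $A$ and $\sigma\triangleq\infty$
off $A$. Then $\U_\infty-y=\1_A(S^n_{k+1}-y)$, and by \eqref{eq: step} both
\[
\1_{A\cap\{S^n_{k+1}=b\}}=\frac{(y-a)\1_A+\U_\infty-y}{b-a}
\quad\text{and}\quad
\1_{A\cap\{S^n_{k+1}=a\}}=\1_A-\1_{A\cap\{S^n_{k+1}=b\}}
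\]
belong to $\cH$. This completes the induction.

If $\xi\in L^2$ is orthogonal to $\cH$, we therefore have
$\E[\xi\mid S^n_0,\dots,S^n_k]=0$ for all $n$ and $k$. Let $k\to\infty$ and then
$n\to\infty$. Martingale convergence and Lemma~\ref{lem: clock} give $\xi=0$.
Hence $\cH=L^2$.

The passage to local martingales is the usual one. Every $L^2$-bounded martingale
is now a constant plus an integral against $\X^c$, and so it is continuous. By
Doob's maximal inequality and the density of $L^2$ in $L^1$, all uniformly
integrable martingales, and hence all local martingales $\M$, are continuous. So
$\M-\M_0$ is locally bounded. Representing its stopped versions and pasting the
integrands together yields the RP.\qed

\subsection{Proof of (a) \texorpdfstring{$\Longrightarrow$}{=>} (b)}
Take $a<y<b$ in $I^\circ$, define $\U$ by \eqref{eq: U} with $\sigma\triangleq T_y$,
and let $\M\triangleq\int_0^\cdot\1_N(\U_t)\,d\U_t$. By the RP,
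$d\M_t=H_t\,d\X^c_t$ for some $H$. Since $\M$ moves only during $(\sigma,\rho]$,
equation \eqref{eq: chain} gives
\[
d\M_t=\1_N(\U_t)\1_{(\sigma,\rho]}(t)\,d\M_t
=H_t\1_N(\U_t)\,\q'_+(\U_t)\,d\U_t=0.
\]
Hence the quantity \eqref{eq: occ}, which equals $\E\langle\M\rangle_\infty$,
vanishes. The variable $\U_\infty$ has mean $y$ and, by \eqref{eq: hit} and
\eqref{eq: scale}, takes each of the values $a$ and $b$ with positive probability.
So the nonnegative integrand $\E|\U_\infty-z|-|y-z|$ in \eqref{eq: occ} is strictly
positive for $z\in(a,b)$. It follows that $\mu_L(N\cap(a,b))=0$. Letting $(a,b)$
increase to $I^\circ$ proves~(b).\qed

\begin{thebibliography}{99}

\bibitem{ALV}
A.~Anagnostakis, A.~Lejay and D.~Villemonais.
\newblock General diffusion processes as the limit of time-space Markov chains.
\newblock arXiv:2206.03713, 2022.

\bibitem{CJ}
R.~V.~Chacon and B.~Jamison.
\newblock A fundamental property of Markov processes with an application to
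equivalence under time changes.
\newblock \emph{Israel J. Math.}, 33:241--269, 1979.

\bibitem{CJPS}
E.~\c{C}inlar, J.~Jacod, P.~Protter and M.~J.~Sharpe.
\newblock Semimartingales and Markov processes.
\newblock \emph{Z. Wahrsch. Verw. Gebiete}, 54:161--219, 1980.

\bibitem{CRR}
J.~C.~Cox, S.~A.~Ross and M.~Rubinstein.
\newblock Option pricing: a simplified approach.
\newblock \emph{J. Financial Econ.}, 7:229--263, 1979.

\bibitem{CU}
D.~Criens and M.~Urusov.
\newblock On the representation property for 1D general diffusion semimartingales.
\newblock arXiv:2406.08109, 2024.

\bibitem{DS}
L.~E.~Dubins and G.~Schwarz.
\newblock On extremal martingale distributions.
\newblock In \emph{Proc. Fifth Berkeley Symp. Math. Statist. Probab.}, Vol.~II,
Part~1, pages 295--299, 1967.

\bibitem{EH}
H.~J.~Engelbert and J.~Hess.
\newblock Stochastic integrals of continuous local martingales, II.
\newblock \emph{Math. Nachr.}, 100:249--269, 1981.

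\bibitem{JS}
J.~Jacod and A.~N.~Shiryaev.
\newblock \emph{Limit Theorems for Stochastic Processes}.
\newblock Springer, 2nd edition, 2003.

\bibitem{K}
F.~B.~Knight.
\newblock On the random walk and Brownian motion.
\newblock \emph{Trans. Amer. Math. Soc.}, 103:218--228, 1962.

\bibitem{RY}
D.~Revuz and M.~Yor.
\newblock \emph{Continuous Martingales and Brownian Motion}.
\newblock Springer, 3rd edition, 1999.

\bibitem{W}
J.~B.~Walsh.
\newblock On the Chacon--Jamison theorem.
\newblock \emph{Z. Wahrsch. Verw. Gebiete}, 68:9--28, 1984.

\end{thebibliography}

\end{document}
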